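# Berry–Esseen theorems for Studentized incomplete U-statistics: the optimal rate at every computational budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence interval based on an incomplete U-statistic, such as a subsampled random forest, needs an estimated standard error. Ideally this is computed from the kernel evaluations already made. For Bernoulli sampling with sample size $n$, degree $m$ and budget $N$, we determine the best Berry–Esseen rate that any such Studentization can achieve. Over non-degenerate kernels of bounded kurtosis it is
$$
1\wedge\Big(\frac1{\sqrt N}+\sqrt{\frac mn}+\min\Big\{\frac{Nm}{n},\frac{m^2}{n},\frac{n}{N^2}\Big\}\Big).
$$
We also find the exact rate when nearly or completely degenerate kernels are allowed. The rate is attained by a bias-corrected infinitesimal jackknife, or by the sample variance at very small budgets. In the non-degenerate case with $m=o(n)$, therefore, $N\gg\sqrt n$ evaluations suffice for valid inference, while for $n/m\lesssim N\lesssim\sqrt n$ no standard error gives asymptotic normality uniformly over kernels. Extra evaluations on overlapping pairs of subsamples remove this obstruction.

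**Keywords:** incomplete U-statistics; Studentization; Berry–Esseen theorems; infinitesimal jackknife; Stein's method; minimax lower bounds.

## 1 Introduction

Let $\mathcal X=(X_1,\dots,X_n)$ be an i.i.d. sample and let $I_{n,m}$ be the collection of $m$-element subsets of $\{1,\dots,n\}$. For $S\in I_{n,m}$ write $h_S=h(X_S;\omega_S)$. The kernel $h$ is symmetric in its $m$ data arguments, and the $\omega_S$ are i.i.d. random parameters, which may be absent. Let $\mathcal Z=(Z_S)$ be i.i.d. Bernoulli variables with mean $p=N/\binom nm$. The three families are independent. The *incomplete U-statistic with Bernoulli sampling* and computational budget $N$ is
$$
U'=\frac1{\hat N}\sum_{S}Z_Sh_S,\qquad \hat N=\sum_SZ_S,
$$
with $U'=0$ if $\hat N=0$. It estimates $\theta=\mathbb Eh$. When $h$ is the prediction of a randomized tree, $U'$ is the prediction of a forest of about $N$ trees (Mentch and Hooker, 2016).

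Put $\sigma_h^2=\operatorname{var}h$ and $g(x)=\mathbb E[h\mid X_1=x]-\theta$. We assume throughout that
$$
2\le m\le n/4,\qquad 1\le N\le\tfrac12\tbinom nm,\qquad \sigma_h>0,\qquad \mathbb Eh^4<\infty, \tag{1.1}
$$
and we define
$$
q=\frac mn,\qquad \rho=\frac{m\,\mathbb Eg^2}{\sigma_h^2}\in[0,1],\qquad \kappa=\frac{\mathbb E(h-\theta)^4}{\sigma_h^4},\qquad v=q\rho+\frac1N .
$$
The kernel is degenerate when $\rho=0$. The variance in the usual normal approximation of $U'$ is $\sigma_h^2v$.

Limit theorems for $U'$ go back to Janson (1984). Berry–Esseen (B-E) bounds were proved by Peng, Coleman and Mentch (2022), brought to their natural rates by Leung (2026), and sharpened in $m$ by Nikoo, Zhang and Leung (2026). These bounds treat the variance as known. Leung (2026, Section 6) identifies a B-E theory for the Studentized statistic as the more pressing problem. The difficulty is that $\rho$ describes the covariance of evaluations on overlapping subsamples, and a small budget reveals little about it.

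Existing Studentizations use a large budget or evaluations outside the design.

- Wager, Hastie and Efron (2014) corrected the Monte Carlo bias of the infinitesimal jackknife of Efron (2014), and recommend $N$ of order $n$. Consistency theorems for estimators of this type require $N\gg n$ (Peng, Mentch and Stefanski, 2021; Li, 2026).
- Chen and Kato (2019) and Song, Chen and Kato (2019) estimate $g$ from further evaluations. So do Shao, Xia and Zhang (2023), who obtain Edgeworth expansions for fixed $m$ and $N\asymp n^\alpha$ with $\alpha>1$.
- RoyChowdhury and Lam (2026) rebuild the ensemble on a few bootstrap samples and prove coverage for $N\gg n/m$ and $m=o(n^{1/4})$. They note the lack of a general coverage theorem for the finite-ensemble infinitesimal jackknife.

For deterministic designs see Miglioli and Awan (2025), and for complete U-statistics see Leung, Shao and Zhang (2023).

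This paper solves the problem for all $(n,m,N)$ in (1.1). Theorem 3.1 is a B-E bound, with an absolute constant, for standard errors that use no evaluations beyond those in $U'$. Theorem 3.2 shows that no standard error based on the same information has a better worst-case rate. In particular, there is a range of budgets in which Studentization is impossible. Theorem 3.4 shows how a change of design closes this gap.

There are two main technical ingredients. The first is a bound, by Stein's method, for the probability that a linear form and a quadratic form lie on one side of a curve. The second is a two-point argument showing that a good normal approximation forces a standard error to have both small bias and small variance.

Section 2 defines the estimators and explains the rate informally. Section 3 states the results, which are proved in Sections 4 and 5. Section 6 discusses their scope.

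We write $\phi,\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and
$$
d(T)=\sup_z|P(T\le z)-\Phi(z)|.
$$
The letters $c,C$ denote positive absolute constants. The relation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$. We use $\|\cdot\|_j$ for the $L_j$ norm, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{op},\|\cdot\|_F$ for the operator and Frobenius norms. The average over $S\in I_{n,m}$ is $\langle\cdot\rangle$, and $I(\cdot)$ is an indicator.

## 2 The cost of Studentizing $U'$

With the residuals $\hat h_S=Z_S(h_S-U')$, define
$$
\hat s_0^2=\frac1{\hat N^2}\sum_S\hat h_S^2,\qquad
\hat s_1^2=\hat s_0^2+\frac1{\hat N^2}\bigg\{\sum_{i=1}^n\Big(\sum_{S\ni i}\hat h_S\Big)^2-m(1-q)\sum_S\hat h_S^2\bigg\}. \tag{2.1}
$$
Any variance estimate that is undefined or not positive is replaced by $1$. The first estimator treats the evaluations as independent. The second adds a subsampling version of the bias-corrected infinitesimal jackknife of Wager, Hastie and Efron (2014). It takes $O(m\hat N)$ arithmetic operations.

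Let $\mathbf e_S=\mathbf 1_S-q\mathbf 1\in\mathbb R^n$ and
$$
\chi_{SS'}=\mathbf e_S\cdot\mathbf e_{S'}=|S\cap S'|-m^2/n.
$$
Since $\sum_S\hat h_S=0$ and $\chi_{SS}=m(1-q)$,
$$
\hat N^2\hat s_1^2=\sum_S\hat h_S^2+\sum_{S\ne S'}\chi_{SS'}\hat h_S\hat h_{S'}. \tag{2.2}
$$
Our bounds are expressed through
$$
r=\frac qv=\frac{Nq}{1+Nq\rho},\qquad
\mathfrak B(\rho)=\frac1{\sqrt N}+r\sqrt q,\qquad
\epsilon(\rho)=\frac{r\sqrt n}{N}=\frac{m/\sqrt n}{1+Nq\rho}. \tag{2.3}
$$

The rest of this section is heuristic. The term $\mathfrak B$ reflects the skewness of $U'$ itself. A typical $\chi_{SS'}$ has size $m/\sqrt n$, so the double sum in (2.2) produces a relative error of order $\epsilon$ in $\hat s_1^2$. This error is centered and nearly independent of $U'$. As with Student's $t$ distribution, its effect on the distribution function should be only $\epsilon^2$. The estimator $\hat s_0^2$ avoids this noise but has a relative bias of up to $Nq$.

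To see why nothing better should be possible, take a kernel that is additive up to noise. The evaluations then form a linear regression with $N$ observations and $n$ unknown coefficients $g(X_i)$, and $\rho$ is the proportion of explained variance. In such regressions this proportion can be estimated consistently only when $N\gg\sqrt n$; compare Ingster, Tsybakov and Verzelen (2010), Dicker (2014) and Kong and Valiant (2018). Yet $\rho$ affects $v$ as soon as $N\gtrsim n/m$.

## 3 The main results

**Theorem 3.1 (B-E theorem for the Studentized statistic).** *Under (1.1),*
$$
\text{(i)}\quad d\Big(\frac{U'-\theta}{\hat s_1}\Big)\le C\kappa\{\mathfrak B(\rho)+\epsilon(\rho)^2\},\qquad\quad
\text{(ii)}\quad d\Big(\frac{U'-\theta}{\hat s_0}\Big)\le C\{\kappa\mathfrak B(\rho)+Nq\rho\}.
$$

We note three cases of (i).

- For a fixed non-degenerate kernel, the rate is $N^{-1/2}+n^{-1/2}$ at every budget.
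- For fixed $m$ and $N\lesssim n$, the rate is $N^{-1/2}$ whether or not the kernel is degenerate.
- Suppose $\kappa$ is bounded, $m\le n^\beta$ with $\beta<1$, and $\rho\gtrsim(\log n)^{-k}$. Then $U'\pm\Phi^{-1}(1-\alpha/2)\hat s_1$ has asymptotic coverage $1-\alpha$ for $\theta$ once $N\gg\sqrt n(\log n)^k$. Wager and Athey (2018) prove lower bounds on $\rho$ of this form for honest trees.

Call $\hat s$ a *standard error* if it is a positive measurable function of $\mathcal X$, $\mathcal Z$ and $(Z_Sh_S)_S$. It may depend on $n,m,N$, but it has no other access to $h$. Let $\mathcal H(\rho_0,\kappa_0)$ consist of all laws of $X_1$ on $\mathbb R$ and all kernels for which $\rho\ge\rho_0$ and $\kappa\le\kappa_0$. Define
$$
\mathcal R=\inf_{\hat s}\ \sup_{\mathcal H(\rho_0,\kappa_0)}d\Big(\frac{U'-\theta}{\hat s}\Big),\qquad
\mathfrak R=1\wedge\big(\mathfrak B(\rho_0)+\min\{Nq,\epsilon(\rho_0)^2\}\big).
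$$

**Theorem 3.2 (The optimal rate).** *For $n,m,N$ as in (1.1), $0\le\rho_0\le1/4$ and $\kappa_0\ge9$,*
$$
c\,\mathfrak R\le\mathcal R\le C\kappa_0\,\mathfrak R .
$$
*The upper bound is attained, for all $\rho_0$ and $\kappa_0$ at once, by using $\hat s_0$ if $N\le\min(m,n/m)$ and $\hat s_1$ otherwise.*

Substituting (2.3) gives the following.

**Corollary 3.3.** *Fix $\rho_0\in(0,1/4]$ and $\kappa_0\ge9$. Up to constants depending on these two numbers,*
$$
\mathcal R\asymp1\wedge\Big(\frac1{\sqrt N}+\sqrt{\frac mn}+\min\Big\{\frac{Nm}n,\frac{m^2}n,\frac n{N^2}\Big\}\Big).
$$
*If $m\asymp n^\beta$ and $N\asymp n^{\beta'}$ with $0\le\beta<1$ and $\beta'>0$, then $\mathcal R$ fails to tend to zero exactly when $1-\beta\le\beta'\le1/2$.*

So the third term is negligible at all budgets when $m\lesssim n^{1/3}$, and it tends to zero at all budgets when $m\ll n^{1/2}$. For larger $m$, the possibility of Studentizing $U'$ is not monotone in the budget. With $m=n^{0.7}$, it is possible at $N=n^{0.2}$ and at $N=n^{0.6}$, but not at $N=n^{0.4}$.

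The obstruction disappears if we may choose some evaluations ourselves. Let $K=\lceil\log_2(n/m)\rceil$ and $t_j=(1-\cos(j\pi/K))/4$ for $0\le j\le K$. Let $\nu_j$ be the weights for which $f'(0)=\sum_j\nu_jf(t_j)$ for all polynomials $f$ of degree at most $K$. By Lagrange's formula their signs alternate. Taking for $f$ the Chebyshev polynomial $T_K(1-4t)$ then gives $\sum_j|\nu_j|=4K^2$.

A *paired evaluation* consists of three steps.

1. Draw $J$ with $P(J=j)=|\nu_j|/(4K^2)$, and draw distinct indices $i_1,\dots,i_m,i_1',\dots,i_m'$ uniformly at random.
2. Let $S=\{i_1,\dots,i_m\}$. Form $S'$ by keeping each $i_l$ independently with probability $t_J$ and otherwise replacing it by $i_l'$.
3. Evaluate the kernel on $S$ and $S'$ with fresh random parameters, and record $\Upsilon=-2K^2\operatorname{sgn}(\nu_J)(h_S-h_{S'})^2$.

Let $\bar\Upsilon$ be the average of $N'$ independent repetitions on the same data, and put $\hat s_2^2=\hat s_0^2+q\bar\Upsilon$. The idea of recovering a first-order variance from correlated queries comes from the testing of Boolean functions (Matulef, O'Donnell, Rubinfeld and Servedio, 2010).

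**Theorem 3.4 (B-E theorem with paired evaluations).** *Under (1.1), for every $N'\ge1$,*
$$
d\Big(\frac{U'-\theta}{\hat s_2}\Big)\le C\kappa\Big\{\frac1{\sqrt N}+K^2\sqrt{1+\frac N{N'}}\,(1+r)\sqrt q\Big\}.
$$

Suppose $\kappa$ and $1/\rho$ are bounded, and take $N'=\lceil N\sqrt q\rceil$. The bound then tends to zero whenever $N\to\infty$ and $m=o(n)$, and only $o(N)$ extra evaluations are used.

### 3.1 Preparation for the proofs

Let $F$ be a scalar or vector function of independent variables $\zeta_1,\zeta_2,\dots$. Write $F^k$ for its value when $\zeta_k$ is replaced by an independent copy, $\Delta_kF=F-F^k$, and $\mathbb E_k$ for integration over $\zeta_k$. Define
$$
\|F\|_*^2=\mathbb E|F|^2+\frac12\sum_k\mathbb E|\Delta_kF|^2=\sum_A(1+|A|)\,\mathbb E|F_A|^2,
$$
where $F=\sum_AF_A$ is the Hoeffding decomposition. Applying a 1-Lipschitz map that fixes $0$ does not increase this norm.

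Put $\lambda=m/\sqrt n$ and $q_j=\binom mj/\binom nj\le q^j$.

**Lemma 3.5 (Elementary estimates).**

(a) *$\sqrt q+\sqrt v+q/\sqrt v\lesssim\mathfrak B(\rho)$, and $m^2/\binom nm\le4q^2$.*

(b) *Let $f$ be a symmetric kernel of degree $m$. The variance of the order-$j$ Hoeffding part of $\langle f(X_S)\rangle$ is $q_j$ times that of $f$. Consequently, whenever $q\le1/2$,*
$$
\|\langle f(X_S)\rangle-\mathbb Ef\|_*^2\le2q\operatorname{var}f.
$$
*Also $\operatorname{cov}(f(X_S),f(X_{S'}))\le m^{-1}|S\cap S'|\operatorname{var}f$.*

(c) *$m\,\mathbb Eg^4\le4\kappa\sigma_h^4$.*

(d) *For fixed $S'$ and $j\ge2$,*
$$
\langle\chi_{SS'}\rangle=0,\qquad \lambda^2/2\le\langle\chi_{SS'}^2\rangle\le\lambda^2,\qquad \langle|\chi_{SS'}|^j\rangle\le C_j(\lambda^2+\lambda^j).
$$
*Moreover $\|\langle\mathbf e_S\mathbf e_S^\top\rangle\|_{op}\le q$, and if $\sum_iy_i=0$ then $\langle(\mathbf e_S\cdot y)^4\rangle\le3q^2|y|^4+q\sum_iy_i^4$.*

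*Proof.* (a) Either $Nq\le1$ or $r\ge1/2$, so $\sqrt q\le2\mathfrak B$. Now use $v\le q+1/N$, $q^2/v=\sqrt q\cdot r\sqrt q$ and $\binom nm\ge q^{-m}$.

(b) These facts follow from Hoeffding (1948, Section 5) and the inequality $(1+j)q^j\le2q$.

(c) The map $f\mapsto(\mathbb E[f\mid X_i]-\mathbb Ef)_{i\le m}$ has norm at most $1$ from $L_2$ to $\ell_2(L_2)$, and at most $2$ from $L_\infty$ to $\ell_\infty(L_\infty)$. Apply the Riesz–Thorin theorem.

(d) The first two moments are those of a hypergeometric law, and
$$
\langle\mathbf e_S\mathbf e_S^\top\rangle=q\tfrac{n-m}{n-1}(\mathbf I-\mathbf 1\mathbf 1^\top/n).
$$
The expectation of a convex function of a sample sum can only increase when sampling without replacement is changed to sampling with replacement (Hoeffding, 1963, Theorem 4). The remaining bounds follow from this, Rosenthal's inequality and direct expansion. ∎

The next lemma is the main tool for the upper bounds. Let $\eta_k$ be a centered function of $\zeta_k$, with $\sigma_k^2=\mathbb E\eta_k^2$ and $\tau_k=\mathbb E\eta_k^4<\infty$, for $k$ in a finite set. Let $(c_{kl})$ be symmetric with zero diagonal. Put
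$$
F_1=\sum_k\eta_k,\qquad F_2=\sum_{k,l}c_{kl}\eta_k\eta_l,\qquad \mathbf A=(\sigma_kc_{kl}\sigma_l),
$$
$$
\gamma_0^2=\sum_k\tau_k\Big\{1+\Big(\sum_lc_{kl}^2\sigma_l^2\Big)^2+\sum_lc_{kl}^4\tau_l\Big\}+\|\mathbf A\|_{op}^2 .
$$

**Lemma 3.6 (Normal approximation across a curve).** *Let $(G,H)$ be $(F_1,F_2)$ or $(F_2,F_1)$. Let $G^*,H^*$ be independent centered normal variables with standard deviations in $[0,C_0]$. Let $R_1,R_2$ be functions of $(\zeta_k)$, and set*
$$
\gamma=\gamma_0+\big|\|G\|_2-\|G^*\|_2\big|+\big|\|H\|_2-\|H^*\|_2\big|+\|R_1\|_*+\|R_2\|_* .
$$
*With constants depending only on $C_0$, the following hold.*

(i) *$P(|G|+|H|\ge t)\le C(e^{-ct^2}+\gamma)$ for all $t\ge0$.*

(ii) *If $\|G^*\|_2\ge1/C_0$ and the first three derivatives of $\vartheta:\mathbb R\to\mathbb R$ are bounded by $C_0$, then*
$$
\big|P(G+R_1\le\vartheta(H+R_2))-P(G^*\le\vartheta(H^*))\big|\le C\gamma\big(e^{-c\vartheta(0)^2}+\gamma^{1/4}\big).
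$$

The proof is in Appendix A. No lower bound on the variance of $H$ is required.

## 4 Proofs of Theorems 3.1 and 3.4, the upper bounds

By location and scale invariance we may take $\theta=0$ and $\sigma_h=1$. Put $a=(Nv)^{-1/2}\le1$, so that $\epsilon=a^2\lambda$ and $r\rho=1-a^2$. Define
$$
Y_S=\frac{Z_Sh_S}{N\sqrt v},\qquad \mu_S=\mathbb E[Y_S\mid\mathcal X]=\frac{\bar h_S}{\binom nm\sqrt v},\qquad \eta_S=Y_S-\mu_S,
$$
where $\bar h_S=\mathbb E[h_S\mid\mathcal X]$. Set
$$
W_X=\sum_S\mu_S,\qquad W_Z=\sum_S\eta_S,\qquad W=W_X+W_Z,\qquad Q=\sum_{S\ne S'}\chi_{SS'}\eta_S\eta_{S'}.
$$
For each of our standard errors and $\hat N\ge1$,
$$
U'/\hat s=W/\sqrt{\tilde V},\qquad \tilde V=\hat N^2\hat s^2/(N^2v).
$$

Let $\rho_j$ be the variance of the order-$j$ Hoeffding part of $\bar h$, so that $\rho_1=\rho$ and $\sum_j\rho_j\le1$. Write $W_X=\sum_i\xi_i+R_X$ with $\xi_i=qg(X_i)/\sqrt v$. By Lemma 3.5,
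$$
\sum_i\mathbb E\xi_i^2=1-a^2,\qquad \sum_i\mathbb E\xi_i^4\le4\kappa qr^2,\qquad \|R_X\|_*^2\le3q^2/v. \tag{4.1}
$$

Given $\mathcal X$, the $\eta_S$ are independent and centered. Let $\sigma_S^2$ and $\tau_S$ be their conditional second and fourth moments. With $w_S=\mathbb E[h_S^2\mid\mathcal X]$, $U_2=\langle w_S\rangle$ and $U_4=\langle\mathbb E[h_S^4\mid\mathcal X]\rangle$, we have
$$
\sigma_S^2=\frac{a^2(w_S-p\bar h_S^2)}{\binom nm},\qquad \sum_S\tau_S\le\frac{16a^4U_4}N,\qquad \langle w_S^2\rangle\le U_4,\qquad \mathbb EU_4=\kappa. \tag{4.2}
$$

### 4.1 A B-E bound for a general denominator

**Proposition 4.1.** *Let $\iota\in\{0,1\}$ and $\kappa(\mathfrak B+\iota\epsilon^2)\le\delta\le c$, for a sufficiently small $c$. If $\iota=1$, assume also that $|h|\le4\sqrt N$. Let $V=1+D_X+D_Z+\iota Q$, and suppose that:*

1. *$D_X$ is a function of $\mathcal X$ with $\|D_X\|_*\lesssim\delta$.*
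2. *Given $\mathcal X$, $D_Z$ is a sum of centered terms, each depending on one pair $(Z_S,\omega_S)$ or on one further independent variable. Moreover $\|D_Z\|_2\lesssim a\delta$.*
3. *$|\tilde V-V|\lesssim\delta(1+W^2)$ outside an event of probability $O(\delta)$.*

*Then $P(\tilde V<1/4)\lesssim\delta$ and $d(W/\sqrt{\tilde V})\lesssim\delta$.*

*Proof.* Fix a smooth function $s:\mathbb R\to\mathbb R$ with $s'>0$ that equals $\sqrt u$ on $[1/2,3/2]$ and is affine near $\pm\infty$. The first three derivatives of $s$ and of $s^{-1}$ are bounded. Put $z_0=\sqrt{2\log(1/\delta)}$. We first show that
$$
|P(W\le zs(V))-\Phi(z)|\lesssim\delta\qquad\text{for }0\le z\le z_0. \tag{4.3}
$$

*Step 1: conditional moments.* Let $\mathbf M=\sum_S\sigma_S^2\mathbf e_S\mathbf e_S^\top$, and define
$$
\alpha^2=\mathbb E\sum_S\sigma_S^2\in[(1-p)a^2,a^2],\qquad \beta=\sqrt2\,\|\mathbb E\mathbf M\|_F.
$$
Lemma 3.5(d) gives $\beta\asymp\epsilon$ and $\|\mathbb E\mathbf M\|_{op}\le a^2q$. Since $|S\cap S'|=\chi_{SS'}+\lambda^2$, Lemma 3.5(b) and (d) give
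$$
\operatorname{var}\Big(\sum_S\sigma_S^2\Big)\le\kappa a^4q,\qquad
\mathbb E\|\mathbf M-\mathbb E\mathbf M\|_F^2\le\frac{\kappa a^4}m\big\langle\chi_{SS'}^2(\chi_{SS'}+\lambda^2)\big\rangle\lesssim\kappa a^4q(1+\lambda)^2. \tag{4.4}
$$

The Gram matrix $(\sigma_S\chi_{SS'}\sigma_{S'})$ has the same nonzero eigenvalues as $\mathbf M$. Let $\mathbf A_0$ be this Gram matrix with its diagonal set to zero. The deleted diagonal has expected squared Frobenius norm at most $\kappa a^4m^2/\binom nm\le4\kappa a^4q^2$. Also $\|\mathbf A_0\|_{op}\le\|\mathbf M\|_{op}$ and $\mathbb E[Q^2\mid\mathcal X]=2\|\mathbf A_0\|_F^2$. Therefore
$$
\Big\|\,\|\mathbf A_0\|_{op}+\big|\mathbb E[Q^2\mid\mathcal X]^{1/2}-\beta\big|\,\Big\|_2\lesssim a^2(1+\lambda)\sqrt{\kappa q}. \tag{4.5}
$$

Hölder's inequality gives $\langle w_S^{4/3}\rangle^{3/4}\le U_2^{1/2}U_4^{1/4}$. Hence on $\{U_2\le2\}$, for every $S'$ and $j\in\{2,4\}$,
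$$
\sum_S|\chi_{SS'}|^j\sigma_S^2\le a^2\langle|\chi_{SS'}|^{4j}\rangle^{1/4}\langle w_S^{4/3}\rangle^{3/4}\lesssim a^2(1+\lambda)^jU_4^{1/4}. \tag{4.6}
$$
If $\iota=1$, then $|\eta_S|\lesssim a$, so $\tau_S\lesssim a^2\sigma_S^2$.

*Step 2: replacing $(W_Z,Q)$ by a normal pair.* Put $\bar z=z\vee a$ and $b=a\vee\iota z\epsilon$. Since $\iota\epsilon^2\le\delta$ and $z\le z_0$,
$$
b\le1,\qquad \iota\bar z\epsilon\le b,\qquad \iota\bar za^2(1+\lambda)/b\le2+z. \tag{4.7}
$$
We apply Lemma 3.6 conditionally on $\mathcal X$, with summands $\eta_S/b$ and coefficients $\pm\iota\bar zb\chi_{SS'}$. Then $F_1=W_Z/b$ and $F_2=\pm\iota\bar zQ/b$. The corresponding normal variables are given standard deviations $\alpha/b$ and $\iota\bar z\beta/b$.

Write $V_X=1+D_X$. The event $\{W\le zs(V)\}$ has the required form in each of two cases.

- If $b=a$, take $G=W_Z/b$, $H=\iota\bar zQ/b$, $R_1=0$, $R_2=\bar zD_Z/b$ and
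$$
\vartheta(x)=\{zs(V_X+bx/\bar z)-W_X\}/b.
$$
- If $b>a$, then $\iota=1$, $b=z\epsilon$ and $\bar z=z$. Take $G=-zQ/b$, $H=W_Z/b$, $R_1=-zD_Z/b$, $R_2=0$ and
$$
\vartheta(x)=z\{V_X-s^{-1}((W_X+bx)/z)\}/b.
$$

In both cases $\|G^*\|_2\asymp1$ and $\|H^*\|_2\lesssim1$. The derivatives of $\vartheta$ are bounded because $b\le\bar z$. Furthermore $|\vartheta(0)|\gtrsim|zs(V_X)-W_X|$, which is at least $z/5$ when $|D_X|\le1/2$ and $|W_X|\le z/2$.

By (4.2), (4.6) and (4.7), on $\{U_2\le2\}$ the sum in the definition of $\gamma_0^2$ is at most
$$
C\frac{a^4U_4}{b^4N}\big\{1+\iota\bar z^4a^4(1+\lambda)^4(1+U_4)^{1/2}\big\}\lesssim\frac{(1+z)^4(1+U_4)^{3/2}}N.
$$
The other parts of $\gamma$ have $L_2$ norm $O((1+z)\delta)$, by (4.4), (4.5), (4.7) and assumption 2. So on $\{U_2\le2\}$ we have $\gamma\le(1+z)^2\Xi$, where $\|\Xi\|_{4/3}\lesssim\delta$.

The event $\{U_2>2\}\cup\{|D_X|>1/2\}$ has probability $O(\delta)$. By (4.1), Lemma 3.6(i) and Chebyshev's inequality for $R_X$,
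$$
P(|W_X|>z/2)\lesssim e^{-cz^2}+\delta.
$$
Let $G_1,G_2$ be independent standard normal variables, independent of $\mathcal X$. Averaging Lemma 3.6(ii) over $\mathcal X$ and using Hölder's inequality, we get
$$
\begin{aligned}
&\big|P(W\le zs(V))-P(W_X+\alpha G_1\le zs(V_X+\iota\beta G_2))\big|\\
&\qquad\lesssim\delta+(1+z)^2\delta\,(e^{-cz^2}+\delta^{1/4})+(1+z)^{5/2}\delta^{5/4}\lesssim\delta.
\end{aligned}\tag{4.8}
$$

*Step 3: averaging over the data.* Since $\iota\beta^2\lesssim\delta$, we may discard the event $|\iota\beta G_2|>1/2$. Condition on $\iota\beta G_2=x$ with $|x|\le1/2$.

Write $\alpha G_1$ as a sum of $N$ i.i.d. normal variables. Apply Lemma 3.6(ii) with
$$
G=\sum_i\xi_i+\alpha G_1,\qquad H=0,\qquad \vartheta\equiv z\sqrt{1+x},\qquad R_1=R_X-z\{s(1+x+D_X)-s(1+x)\},
$$
and with $G^*$ standard normal. Here $|\mathbb EG^2-1|\le a^2p\le q^2/v$. So (4.1) and assumption 1 give $\gamma\lesssim(1+z)\delta$. The conditional probability is therefore $\Phi(z\sqrt{1+x})+O(\delta)$.

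The second derivative of $x\mapsto\Phi(z\sqrt{1+x})$ is bounded on $[-1/2,1/2]$, uniformly in $z$. The linear term of its Taylor expansion averages to zero by the symmetry of $G_2$. The second probability in (4.8) is thus $\Phi(z)+O(\delta+\iota\beta^2)$, which proves (4.3).

*Step 4: conclusion.* By (4.2), $\mathbb EQ^2\le2\kappa\epsilon^2$. Hence $P(|V-1|>1/2)\lesssim\delta$. Let $T_0=W/\sqrt{V\vee(1/2)}$. From (4.3), the same bound for $-h$, and monotonicity for $|z|>z_0$, we obtain $d(T_0)\lesssim\delta$.

Outside an event of probability $O(\delta)$ we therefore have $|T_0|\le z_0$, $\tilde V\ge1/4$ and
$$
|W/\sqrt{\tilde V}-T_0|\le C\delta(1+|T_0|)^3\le1.
$$
The two statistics can then fall on different sides of $z$ only if $|T_0-z|\le1\wedge C\delta(1+|z|)^3$. This has probability $O(\delta)$, uniformly in $z$. ∎

### 4.2 Proof of Theorem 3.1

Take $\iota=1$ and $\delta=\kappa(\mathfrak B+\epsilon^2)$. We may assume that $\delta$ is small, since otherwise (i) is trivial. Until the truncation step, assume that $|h|\le4\sqrt N$. We verify the three assumptions of Proposition 4.1.

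*The term $D_X$.* Let $y=\sum_S\mu_S\mathbf e_S$, $\xi=(\xi_1,\dots,\xi_n)$ and $y'=y-\xi$. Let $\bar h_S=\sum_{A\subset S}\bar h_{(A)}$ be the Hoeffding decomposition. Counting the sets $S\supset A$ gives
$$
y=\frac1{\sqrt v}\sum_{j=1}^mq_j\frac{n-m}{n-j}\sum_{|A|=j}\bar h_{(A)}\Big(\mathbf 1_A-\frac jn\mathbf 1\Big).
$$
The term $j=1$ differs from $\xi$ by a vector of mean square at most $2q^2+2/n$. The term of order $j\ge2$ has mean square at most $jq^j\rho_j/v$. Hence
$$
\|y'\|_*^2\lesssim q+q^2/v\lesssim\delta^2.
$$
Together with (4.1), this shows that the event $\mathcal E=\{|\xi|\le2,\ |y'|^2\le\delta\}$ has probability $1-O(\delta)$.

Let $\pi$ be the projection onto the ball of radius $2$ in $\mathbb R^n$, and define
$$
D_X=a^2(U_2-1)+(|\xi|^2-\mathbb E|\xi|^2)+2\pi(\xi)\cdot y'.
$$
The first two terms have $*$-norm $O(\delta)$ by Lemma 3.5(b) and (4.1). For the third,
$$
|\Delta_i(\pi(\xi)\cdot y')|\le2|\Delta_iy'|+4|y'-\mathbb E_iy'|+|\Delta_i\xi_i|\,|\mathbb E_iy'|,
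$$
and the last two factors are independent. Thus $\|\pi(\xi)\cdot y'\|_*\lesssim\|y'\|_*$, and assumption 1 holds.

*The term $D_Z$.* Put
$$
u_S=\sum_{S'\ne S}\chi_{SS'}\mu_{S'}=\mathbf e_S\cdot y-m(1-q)\mu_S,
$$
and define
$$
D_Z=D_Z^0+2I(\mathcal E)\sum_Su_S\eta_S,\qquad D_Z^0=\sum_S\big(Y_S^2-\mathbb E[Y_S^2\mid\mathcal X]\big).
$$
We have $\|D_Z^0\|_2^2\le\kappa a^4/N\le a^2\delta^2$. On $\mathcal E$, Lemma 3.5(d) gives
$$
\langle(\mathbf e_S\cdot y)^4\rangle\lesssim q^2+q\Big(\sum_i\xi_i^4+\delta^2\Big),
$$
and the right side has expectation $O(q\delta^2)$. By (4.2) and the Cauchy–Schwarz inequality,
$$
\mathbb E\Big[I(\mathcal E)\sum_S\sigma_S^2u_S^2\Big]\lesssim a^2\sqrt{\kappa q}\,\delta+\frac{a^2\kappa m^2}{\binom nm^2v}\lesssim a^2\delta^2.
$$
This is assumption 2.

*The remainder.* Define
$$
B_1=\frac1N\sum_{S\ne S'}\chi_{SS'}Y_SZ_{S'},\qquad B_2=\frac1{N^2}\sum_{S\ne S'}\chi_{SS'}Z_SZ_{S'}.
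$$
Substitute $\hat h_S/(N\sqrt v)=Y_S-Z_SW/\hat N$ in (2.2). On $\mathcal E$ this yields
$$
\tilde V-V=|y'|^2-m(1-q)\sum_S\mu_S^2-\frac{W^2}{\hat N}-\frac{2N}{\hat N}WB_1+\frac{N^2}{\hat N^2}W^2B_2. \tag{4.9}
$$
Here $m\sum_S\mathbb E\mu_S^2\le m/(\binom nmv)\lesssim\delta^2$, and $P(|\hat N-N|>N/2)\le4/N$.

Let $\tilde Z_S=Z_S-p$. Since $\sum_{S'\ne S}\chi_{SS'}=-m(1-q)$,
$$
\begin{aligned}
NB_1&=-m(1-q)pW+\sum_Su_S\tilde Z_S+\sum_{S\ne S'}\chi_{SS'}\eta_S\tilde Z_{S'},\\
N^2B_2&=-m(1-q)p(2\hat N-N)+\sum_{S\ne S'}\chi_{SS'}\tilde Z_S\tilde Z_{S'}.
\end{aligned}
$$
We have $\mathbb EW^2\lesssim1$ and $\mathbb E\langle u_S^2\rangle\lesssim q\,\mathbb E|y|^2+q^2/v\lesssim\delta^2$. Conditional independence now gives
$$
\mathbb EB_1^2\lesssim q^4+\frac{\delta^2}N+\frac{a^2\lambda^2}N,\qquad
\mathbb EB_2^2\lesssim\frac{m^2}{\binom nm^2}+\frac{\lambda^2}{N^2}. \tag{4.10}
$$
Since $a^2\lambda^2/N=\epsilon^2v$, $\lambda^2/N^2=\epsilon^2v^2$ and $v\lesssim\delta^2$, both bounds are $O(\delta^3)$. Hence $P(|B_1|+|B_2|>\delta)\lesssim\delta$, and (4.9) gives assumption 3. Proposition 4.1 proves (i) when $|h|\le4\sqrt N$.

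*Truncation.* In general, let $h^\circ=hI(|h|\le\sqrt N)$. All sampled values of $h$ and $h^\circ$ agree, except with probability at most $\kappa/N$. Moreover
$$
|\mathbb Eh^\circ|\le\kappa N^{-3/2},\qquad \|h-h^\circ\|_2^2\le\kappa/N.
$$
The map $h\mapsto\sigma_h\sqrt v$ is a seminorm bounded by $\sqrt{q+1/N}\,\|h\|_2$, and $v\ge1/N$. So passing to $h^\circ$ changes $\sigma_h$, $v$, $r$ and $\epsilon$ by factors $1+O(\delta)$. It increases $\kappa$ by at most a constant factor.

The case already proved applies to the standardized version of $h^\circ$. It also shows that $\hat s_1\gtrsim N^{-1/2}$ with probability $1-O(\delta)$. Changing the centering from $\mathbb Eh^\circ$ to $0$ then shifts the statistic by $O(\kappa/N)$. This proves (i).

For (ii), take $\iota=0$, $\delta=\kappa\mathfrak B+Nq\rho$, $D_X=a^2(U_2-1)$ and $D_Z=D_Z^0$. Then
$$
\tilde V-V=-(1-a^2)-W^2/\hat N,
$$
and $1-a^2\le Nq\rho$. Proposition 4.1 applies. ∎

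### 4.3 Proof of Theorem 3.4

Take $\iota=0$. Let $\delta$ be the asserted bound without its constant $C$, and assume that $\delta$ is small.

Given $J=j$, each Hoeffding component of order $l$ of $\bar h_S$ also occurs in $\bar h_{S'}$ with probability $t_j^l$. Thus
$$
\mathbb E[(h_S-h_{S'})^2\mid J=j]=2-2\sum_l\rho_lt_j^l.
$$
Since $\sum_j\nu_j=0$ and $t_j\le1/2$,
$$
|\mathbb E\Upsilon-\rho|=\Big|\sum_j\nu_j\sum_{l>K}\rho_lt_j^l\Big|\le2K^2q,\qquad \mathbb E\Upsilon^2\le64K^4\kappa.
$$

The conditional mean $\mathbb E[\bar\Upsilon\mid\mathcal X]$ is a complete U-statistic of degree $2m$, whose kernel has second moment at most $\mathbb E\Upsilon^2$. Let $x=\hat N/N-1$ and define
$$
D_X=a^2(U_2-1)+r(\mathbb E[\bar\Upsilon\mid\mathcal X]-\mathbb E\Upsilon),\qquad
D_Z=D_Z^0+r(\bar\Upsilon-\mathbb E[\bar\Upsilon\mid\mathcal X])+2r\rho x.
$$
Lemma 3.5(b), for degree $2m$, gives assumption 1. Assumption 2 follows from $r^2/a^2=Nqr$ and $\|x\|_2\le N^{-1/2}=a\sqrt v$.

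Finally, with $x'=r(\bar\Upsilon-\rho)$,
$$
\tilde V=\sum_SY_S^2-\frac{W^2}{\hat N}+(1+x)^2(r\rho+x').
$$
On $\{|x|\le1/2\}$ it follows that
$$
|\tilde V-V|\lesssim W^2/N+rK^2q+x^2+|xx'|.
$$
As $\|x\|_2+\|x'\|_2\lesssim\delta$, Markov's inequality gives assumption 3. Proposition 4.1 completes the proof. ∎

## 5 Proof of Theorem 3.2, the optimal rate

In this section $v$, $r$, $\mathfrak B$ and $\epsilon$ are evaluated at $\rho_0$.

The upper bound follows from Theorem 3.1, because $\mathfrak B(\rho)$ and $\epsilon(\rho)$ decrease in $\rho$. To check the stated choice of estimator, note that $\epsilon^2\asymp mq$ when $Nq\le1$. When $Nq>1$, the term $Nq$ plays no role in $\mathfrak R$.

For the lower bound it suffices to prove
$$
\mathcal R\gtrsim1\wedge\mathfrak B \tag{5.1}
$$
and
$$
\mathcal R+\mathfrak B\gtrsim\min\{1,Nq,\epsilon^2\}. \tag{5.2}
$$

### 5.1 Proof of (5.1)

Dividing by a standard error does not change the sign of $U'-\theta$. Hence $\mathcal R\ge|P(U'\le\theta)-1/2|$ for every member of the class.

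Put $\nu=1+Nq$ and $\rho_*=\rho_0\vee\nu^{-1}$. For $\rho\in[\rho_*,1]$, let the $X_i$ be gamma variables with shape $\rho^2/m$ and scale $1$. Let $\omega_S$ be standard normal, and set
$$
h_S=\rho^{-1/2}\sum_{i\in S}(X_i-\mathbb EX_i)+\sqrt{1-\rho}\,\omega_S.
$$
This kernel has mean $0$, variance $1$, kurtosis $9$ and the prescribed value of $\rho$.

Let $n_i=\sum_{S\ni i}Z_S$, a binomial variable with mean $Nq$. Given $\mathcal Z$, the cumulants of $\sqrt\rho\,\hat NU'$ are
$$
k_j=(j-1)!\,\frac{\rho^2}m\sum_in_i^j+I(j=2)\rho(1-\rho)\hat N,\qquad j\ge2.
$$
For $j\le4$, binomial moment bounds and $\rho\nu\ge1$ give $\mathbb Ek_j\lesssim\rho^2N\nu^{j-1}$. The $n_i$ are nonnegative integers with sum $m\hat N$, so
$$
\sum_in_i^j\ge m\hat N(1\vee\hat Nq)^{j-1}.
$$
Thus $k_j\gtrsim\rho^2N\nu^{j-1}$ on $\{\hat N\ge N/2\}$. Put $\lambda_j=k_j/k_2^{j/2}$ and $\ell=\rho^{-1}\sqrt{q+1/N}$. For $N\ge16$, Markov's inequality applied to $k_2$ yields
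$$
\mathbb E[\lambda_3I(\hat N\ge N/2)]\gtrsim\ell,\qquad \mathbb E[\lambda_4I(\hat N\ge N/2)]\lesssim\ell^2. \tag{5.3}
$$

We claim that for $\hat N\ge1$,
$$
P(U'\le0\mid\mathcal Z)=\frac12+\frac{\lambda_3}{6\sqrt{2\pi}}+O(\lambda_4). \tag{5.4}
$$
The Cauchy–Schwarz inequality gives $\lambda_3^2\le\lambda_4$, so we may assume $\lambda_4\le3/4$. Let $\varphi$ be the conditional characteristic function of the standardized sum. By the Lévy–Khinchine formula,
$$
\log\varphi(t)=-t^2/2-\mathrm i\lambda_3t^3/6+O(\lambda_4t^4)\qquad\text{for all }t.
$$

The quantity $-2\log|\varphi(t)|$ is a weighted average of values of the convex decreasing function
$$
x\mapsto\int_0^{t^2}\frac{du}{1+xu}.
$$
The points are $x_i=n_i^2/k_2$, with weights $\rho^2x_i/m$, and the remaining weight is at $0$. Their mean is $\lambda_4/6\le1/8$. By Jensen's inequality, $|\varphi(t)|\le(1+t^2/8)^{-4}$.

Using $|e^{x}-e^{x'}|\le|x-x'|\max(|e^x|,|e^{x'}|)$, we obtain
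$$
\big|\varphi(t)-e^{-t^2/2}(1-\mathrm i\lambda_3t^3/6)\big|\lesssim\lambda_4(t^4+t^6)(1+t^2/8)^{-4}.
$$
The inversion formula $P(U'\le0\mid\mathcal Z)=\frac12-\frac1\pi\int_0^\infty t^{-1}\operatorname{Im}\varphi(t)\,dt$ now proves (5.4).

We have $P(\hat N<N/2)\le4/N\le4\ell^2$. So (5.3) and (5.4) give $\mathcal R\gtrsim\ell$ whenever $\ell\le c_0$, for a small absolute constant $c_0$. As $\rho$ varies, $\ell$ takes every value between $\sqrt{q+1/N}$ and $\rho_*^{-1}\sqrt{q+1/N}$. The upper endpoint is at least $\mathfrak B/2$, because $\rho_*^{-1}\ge1\vee r$. This proves (5.1) if $\sqrt{q+1/N}\le c_0$.

Otherwise $N\wedge q^{-1}\le2/c_0^2$. Take $h_S=\sum_{i\in S}X_i$, where $X_i$ is the difference of two independent Poisson variables with mean $1/(2m)$. Then $\rho=1$, $\kappa=4$, and $U'$ is symmetric. It involves at most $m\hat N\wedge n$ observations, so
$$
P(U'=0)\ge\mathbb Ee^{-(\hat N\wedge q^{-1})}\ge e^{-(N\wedge q^{-1})}\ge c.
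$$
Hence $\mathcal R\ge c/2$. ∎

### 5.2 Proof of (5.2)

If $m^3<n$, then $\epsilon^2\le m^2/n\le\sqrt q\lesssim\mathfrak B$, and there is nothing to prove. Assume $m^3\ge n$, so that
$$
\frac1{nv}=\frac rm\le r\sqrt q\le\mathfrak B. \tag{5.5}
$$
Fix a standard error $\hat s$ with worst-case Kolmogorov distance $d_*$, and put $D=d_*+\mathfrak B$. For a small constant $c_1\le1/4$, to be chosen, let
$$
u=c_1\min\{1,\sqrt n/N,1/r\},\qquad t_0=2\rho_0,\qquad t_1=t_0+u\le3/4.
$$

*Step 1: reduction to a Gaussian model.* Let the $X_i$ be uniform on $(0,1]$. Divide this interval into $L$ equal cells, and let $[x]$ be the cell containing $x$. For $t\in\{t_0,t_1\}$, draw a deterministic kernel from the prior
$$
h(x_1,\dots,x_m)=\mu+\sqrt{t/m}\sum_{i=1}^m\Gamma([x_i])+\sqrt{1-t+tq}\;\Gamma'(\{[x_1],\dots,[x_m]\}).
$$
Here all values of $\Gamma$ and $\Gamma'$ are independent standard normal variables, and $\mu$ is an independent centered normal variable.

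Let $L\to\infty$ with everything else fixed. In prior probability,
$$
\theta-\mu\to0,\qquad \kappa\to3,\qquad \rho\to t/(1+tq).
$$
Indeed, the moments of $h-\mu$ that determine these quantities are averages over tuples of cells. Terms with no cell in common are independent, so the prior variances of these averages tend to zero. The limit of $\rho$ exceeds $\rho_0$ if $\rho_0>0$. Hence the kernel belongs to $\mathcal H(\rho_0,\kappa_0)$ with probability tending to one.

The $X_i$ also lie in distinct cells with probability tending to one. The joint law of $\mu$ and the observations therefore converges in total variation to the following model. Given $\mathcal Z$, the vector of sampled values is $\mu\mathbf 1+\mathbf g$, where $\mathbf g$ is independent of $(\mathcal X,\mu)$ and centered normal with covariance
$$
\Sigma_t=\mathbf I+tq\mathbf 1\mathbf 1^\top+t\mathbf E,\qquad \mathbf E_{SS'}=I(S\ne S')\chi_{SS'}/m.
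$$
These matrices are indexed by the sampled sets. The contribution of $\Gamma'$ shows that $\Sigma_t\succeq\mathbf I/4$. By weak convergence, $d((U'-\mu)/\hat s)\le d_*$ in this model.

Let $\bar g$ be the mean of the coordinates of $\mathbf g$, with $\bar g=0$ if $\hat N=0$, and let $\mathbf r=\mathbf g-\bar g\mathbf 1$. The standard error is a function of $(\mathcal X,\mathcal Z,\mathbf r,\mu+\bar g)$. Let $\tilde s$ be the same function evaluated at $(\mathcal X,\mathcal Z,\mathbf r,\mu)$.

As the prior variance of $\mu$ grows, the total variation distance between the laws of $(\bar g,\hat s)$ and $(\bar g,\tilde s)$ tends to zero. Also $P(\hat N=0)\le1/N$. Fixing that variance large enough, we get
$$
d(\bar g/\tilde s)\lesssim D\qquad\text{for both }t=t_0\text{ and }t=t_1. \tag{5.6}
$$
Write $P_j$ and $\mathbb E_j$ for probability and expectation when $t=t_j$, and put $v_j=t_jq+1/N\ge v$.

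*Step 2: the numerator is nearly independent of $\tilde s$.* Given $(\mathcal X,\mathcal Z,\mathbf r,\mu)$, the variable $\bar g$ is normal, with mean $B$ and variance $v^\circ$, say. Gaussian regression and $\Sigma_t\succeq\mathbf I/4$ give
$$
\mathbb E_j[B^2\mid\mathcal Z]\le\frac{4|\mathbf E\mathbf 1|^2}{\hat N^2},\qquad
v^\circ=\frac1{\hat N}+t_jq+\frac{t_j\mathbf 1^\top\mathbf E\mathbf 1}{\hat N^2}-\mathbb E_j[B^2\mid\mathcal Z].
$$
We use Lemma 3.5(d) and the bound on $B_2$ in (4.10), which involves only $\mathcal Z$. They give
$$
\mathbb E\|\mathbf E\|_F^2\le\frac{N^2}n,\qquad
\mathbb E|\mathbf E\mathbf 1|^2\le\frac{N^2}n+Np^2\le\frac{2N^2}n,\qquad
\frac{\mathbb E|\mathbf 1^\top\mathbf E\mathbf 1|}{N^2}\lesssim\frac1{N\sqrt n}+\frac1n. \tag{5.7}
$$
Together with (5.5), these imply
$$
\mathbb E_j\Big[1\wedge\frac{B^2+|v^\circ-v_j|}{v_j}\Big]\lesssim\frac1{\sqrt N}+\frac1{\sqrt n}+\frac1{nv}\lesssim\mathfrak B. \tag{5.8}
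$$

The equal mixture of $\mathcal N(B,v^\circ)$ and $\mathcal N(-B,v^\circ)$ is within total variation distance $C(B^2+|v^\circ-v_j|)/v_j$ of $\mathcal N(0,v_j)$. This follows by expanding the densities, since the term linear in $B$ cancels. Let $G$ be an independent standard normal variable. For every fixed even function $\psi$ of bounded variation, (5.6) and (5.8) give
$$
\big|\mathbb E_j\psi(\sqrt{v_j}\,G/\tilde s)-\mathbb E\psi(G)\big|\le C_\psi D. \tag{5.9}
$$

*Step 3: bias and variance of the standard error.* Put $Y_j=(1+v_j/\tilde s^2)^{-1/2}$ and $y_*=2^{-1/2}$. Apply (5.9) to $\psi(x)=e^{-x^2/2}$ and to $\psi(x)=(1-x^2)e^{-x^2/2}$. Integrating out $G$ gives
$$
\mathbb E_jY_j=y_*+O(D),\qquad \mathbb E_jY_j^3=y_*^3+O(D).
$$
Since $y^3-y_*^3-3y_*^2(y-y_*)=(y-y_*)^2(y+2y_*)$, we conclude that
$$
|\mathbb E_jY_j-y_*|+\mathbb E_j(Y_j-y_*)^2\lesssim D,\qquad j=0,1. \tag{5.10}
$$

*Step 4: comparing the two models.* Let $\Delta=v_1/v_0-1\in[ur/2,ur]$, so that $\Delta\le1$. We always have $0\le Y_0-Y_1\le\Delta$, and $Y_0-Y_1\ge c\Delta$ when $Y_1\in[0.6,0.8]$. For $f=Y_0-y_*$, (5.10) therefore gives
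$$
\mathbb E_1f-\mathbb E_0f\ge c\Delta-CD,\qquad \mathbb E_0f^2+\mathbb E_1f^2\lesssim D+\Delta^2.
$$

Let $\mathsf H^2=\int(\sqrt{dP_0}-\sqrt{dP_1})^2$. This is at most the symmetrized Kullback–Leibler divergence. By (5.7),
$$
\mathsf H^2\le\frac{u^2}2\,\mathbb E\operatorname{tr}\big(\Sigma_{t_0}^{-1}\mathbf J\Sigma_{t_1}^{-1}\mathbf J\big)
$$
holds with $\mathbf J=q\mathbf 1\mathbf 1^\top+\mathbf E$ if all of $\mathbf g$ is observed. However, $f$ depends on $\mathbf g$ only through $\mathbf r$. We may therefore take $P_0,P_1$ in the definition of $\mathsf H$ to be the laws of $(\mathcal X,\mathcal Z,\mathbf r,\mu)$. This compresses every matrix to $\mathbf 1^\perp$, where the term $q\mathbf 1\mathbf 1^\top$ vanishes and the covariances are still at least $\mathbf I/4$. For these laws,
$$
\mathsf H^2\le8u^2\,\mathbb E\|\mathbf E\|_F^2\le8u^2N^2/n\le8c_1^2.
$$

By the Cauchy–Schwarz inequality, $|\mathbb E_1f-\mathbb E_0f|\le\sqrt2\,\mathsf H(\mathbb E_0f^2+\mathbb E_1f^2)^{1/2}$. Hence
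$$
\Delta\lesssim D+\mathsf H(\sqrt D+\Delta),
$$
with a constant that does not depend on $c_1$. Choose $c_1$ small enough to absorb the last term. Then at least one of the following holds:
$$
D\gtrsim\Delta\asymp\min\{1,r,\epsilon\},\qquad \sqrt D\gtrsim\frac{\Delta}{uN/\sqrt n}\asymp\epsilon.
$$
Since $r\ge(1\wedge Nq)/2$, both alternatives give $D\gtrsim\min\{1,Nq,\epsilon^2\}$. This proves (5.2), and with it Theorem 3.2. ∎

## 6 Discussion

Theorem 3.2 gives the optimal dependence on $n$, $m$, $N$ and $\rho_0$ under a bound on the kurtosis. We do not claim that the dependence on the kurtosis, or the factor $K^2$ in Theorem 3.4, is optimal. The bounds of Leung (2026) for the statistic with known variance need only a third moment. The optimal Studentized rate under that weaker assumption is not determined here.

The lower bound concerns procedures that learn about the kernel only through the sampled evaluations. It does not rule out a better method for a particular base learner whose internal structure is available. All our intervals are for $\theta=\mathbb Eh$, so the bias of $\theta$ for a regression function must be treated separately.

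## Appendix A. Proof of Lemma 3.6

Constants may depend on $C_0$. We may assume $\gamma\le1$. As in the variable censoring of Leung, Shao and Zhang (2023), replace $R_1,R_2$ by their projections onto $[-1,1]$. This changes the probability in (ii) by at most $2\gamma^2$ and does not increase their $*$-norms.

Write $\mathbf F=(G,H)$ and $R=(R_1,R_2)$. Let $\mathbb E'$ denote integration over the independent copies only.

*Step 1: moment bounds.* For $F,F'\in\{G,H\}$ put
$$
\Gamma_{FF'}=\frac12\sum_k\mathbb E'[\Delta_kF\,\Delta_kF'],\qquad \Lambda_F=\sum_k\mathbb E'[\,|\Delta_kG|\,\Delta_kF].
$$
We claim that
$$
\|\Gamma_{FF'}-\mathbb E\Gamma_{FF'}\|_2+\|\Lambda_F\|_2+\Big(\sum_k\mathbb E(\Delta_kF)^4\Big)^{1/2}\lesssim\gamma. \tag{A.1}
$$
Let $T_k=\sum_lc_{kl}\eta_l$ and $s_k=\mathbb ET_k^2$. Then $\Delta_kF_1=\Delta_k\eta_k$ and $\Delta_kF_2=2T_k\Delta_k\eta_k$. The last term in (A.1) is bounded using $\mathbb ET_k^4\le3s_k^2+\sum_lc_{kl}^4\tau_l$.

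Suppose that $x_k$ is a centered function of $\zeta_k$ and that $\psi_k$ does not depend on $\zeta_k$. For $k\ne l$,
$$
\mathbb E[x_k\psi_kx_l\psi_l]=\mathbb E[x_k(\psi_k-\mathbb E_l\psi_k)\,x_l(\psi_l-\mathbb E_k\psi_l)].
$$
Bounding the product by half the sum of the squares gives
$$
\mathbb E\Big(\sum_kx_k\psi_k\Big)^2\le\sum_k\mathbb Ex_k^2\,\|\psi_k\|_*^2. \tag{A.2}
$$
For $\psi_k\in\{1,T_k,|T_k|,T_k^2,T_k|T_k|\}$ we have $|\Delta_l\psi_k|\le|c_{kl}\Delta_l\eta_l|(1+|T_k|+|T_k^l|)$. Separating the $l$th term of $T_k$ from the rest then gives
$$
\|\psi_k\|_*^2\lesssim1+s_k^2+\sum_lc_{kl}^4\tau_l.
$$

With $x_k=\mathbb E'[|\Delta_k\eta_k|\Delta_k\eta_k]$, inequality (A.2) bounds $\Lambda_F$. With $x_k=\eta_k^2-\sigma_k^2$, it lets us replace the factor $(\eta_k^2+\sigma_k^2)/2$ in $\Gamma_{FF'}$ by $\sigma_k^2$, at an $L_2$ cost of $O(\gamma)$. It remains to observe that
$$
\operatorname{var}\sum_k\sigma_k^2T_k\le\|\mathbf A\|_{op}^2\,\mathbb EF_1^2,\qquad
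\operatorname{var}\sum_k\sigma_k^2T_k^2\le\sum_l\tau_ls_l^2+2\|\mathbf A^2\|_F^2,
$$
and that $2\|\mathbf A^2\|_F^2\le\|\mathbf A\|_{op}^2\,\mathbb EF_2^2$. This proves (A.1).

*Step 2: integration by parts.* Since $\sum_k(F_j-\mathbb E_kF_j)=jF_j$, exchangeability gives
$$
\mathbb E[F_j\psi]=\frac1{2j}\sum_k\mathbb E[\Delta_kF_j\,\Delta_k\psi]. \tag{A.3}
$$
In particular $\mathbb E\Gamma_{F_jF_j}=j\,\mathbb EF_j^2$ and $\mathbb E\Gamma_{GH}=0$. Taking $\psi=F^3$ gives $\mathbb EF^4\lesssim\mathbb E[F^2\Gamma_{FF}]$. Hence $\mathbb E|\mathbf F|^4\lesssim1$.

For $t\ge0$ define
$$
\Psi_t(y)=(1+|y|)\{I(|y|\ge t)+e^{-t^2}\},\qquad \Omega_t=P(|\mathbf F|\ge t)^{1/4}+e^{-t^2}+\gamma^{1/2}.
$$
Then $\|\Psi_t(\mathbf F)\|_2\lesssim\Omega_t$ and $\|\Psi_t(\mathbf F)\|_4\lesssim1$. By the Cauchy–Schwarz inequality and (A.1),
$$
\sum_k\mathbb E\big[|\Delta_kF|(|\Delta_k\mathbf F|^2+|\Delta_kR|)\Psi_t(\mathbf F)\big]\lesssim\gamma\,\mathbb E[\Gamma_{FF}\Psi_t(\mathbf F)^2]^{1/2}\lesssim\gamma\Omega_t. \tag{A.4}
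$$

Let $f(y,x)$, for $y\in\mathbb R^2$ and $x\in[-1,1]^2$, have a locally Lipschitz gradient. Suppose that $\nabla_yf$, $\nabla_xf$ and, almost everywhere, $\nabla_y^2f$ are $O(\Psi_t(y))$. As $\Psi_t(y)$ increases with $|y|$,
$$
|\Delta_kf(\mathbf F,R)-\nabla_yf(\mathbf F,R)\cdot\Delta_k\mathbf F|\lesssim(|\Delta_k\mathbf F|^2+|\Delta_kR|)\{\Psi_t(\mathbf F)+\Psi_t(\mathbf F^k)\}.
$$
Insert this in (A.3), and use exchangeability, (A.1) and (A.4). For $F\in\{G,H\}$ we obtain
$$
\big|\mathbb E[Ff(\mathbf F,R)]-\|F^*\|_2^2\,\mathbb E[\partial_Ff(\mathbf F,R)]\big|\lesssim\gamma\Omega_t, \tag{A.5}
$$
where $F^*$ is the normal variable corresponding to $F$.

*Step 3: smooth test functions.* Take $F^*$ independent of $F$, and let $F_{(u)}=\sqrt uF+\sqrt{1-u}F^*$. If $\psi$ has three bounded derivatives, then
$$
\mathbb E\psi(F)-\mathbb E\psi(F^*)=\int_0^1\mathbb E\big[F\psi'(F_{(u)})-\|F^*\|_2^2\sqrt u\,\psi''(F_{(u)})\big]\frac{du}{2\sqrt u}. \tag{A.6}
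$$
Apply (A.5) with $t=0$, conditionally on $F^*$. This bounds (A.6) by $O(\gamma)$. Taking for $\psi$ smooth approximations of unit width to indicators of half-lines proves (i). Consequently
$$
\Omega_t\lesssim e^{-ct^2}+\gamma^{1/4}.
$$

For (ii), rescale so that $\|G^*\|_2=1$. We may assume $t_*:=\vartheta(0)\ge0$. Indeed, otherwise change the signs of $G$, $R_1$ and $\vartheta$ and pass to the complementary event; the strict inequality is obtained by a limit of constant shifts of $\vartheta$. Put $\Omega=e^{-ct_*^2}+\gamma^{1/4}$.

The first three derivatives of $\Phi\circ\vartheta$ are bounded, and they are $O(e^{-ct_*^2})$ on $|x|\le t_*/(2C_0)$. In (A.6) with $F=H$, use (A.5) with $t=ct_*$ when $|H^*|\le t_*/(4C_0)$. Use it with $t=0$ on the complementary event, which has probability $O(e^{-ct_*^2})$. This gives
$$
|\mathbb E\Phi(\vartheta(H))-P(G^*\le\vartheta(H^*))|\lesssim\gamma\Omega. \tag{A.7}
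$$
Let $\Theta=\vartheta(H+R_2)-R_1$. The same derivative bounds give
$$
|\mathbb E\Phi(\Theta)-\mathbb E\Phi(\vartheta(H))|\lesssim\mathbb E[|R|\Psi_{ct_*}(\mathbf F)]\lesssim\gamma\Omega. \tag{A.8}
$$

*Step 4: the Stein equation with a random threshold.* Let
$$
f(w,x)=\Phi(w\wedge x)\bar\Phi(w\vee x)/\phi(w)
$$
be the solution of Stein's equation for $I(w\le x)$. The functions $f$, $wf$ and $\partial_wf$ are bounded by $1$ in absolute value (Chen, Goldstein and Shao, 2011, Lemma 2.3). Also
$$
\partial_xf=\{I(w>x)-\Phi(w)\}\phi(x)/\phi(w),
$$
which is bounded by $1$ in absolute value because Mills' ratio is monotone.

Remove the kink of $f$ by setting $f_0(w,x)=f(w,x)+(w-x)_+$. Then
$$
\partial_wf_0=wf+\bar\Phi(x),\qquad \partial_xf_0=\partial_xf-I(w>x),
$$
and both are bounded and continuous. Off the diagonal, the second derivatives of $f_0$ are
$$
f+w\,\partial_wf,\qquad w\,\partial_xf-\phi(x),\qquad -x\,\partial_xf.
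$$
These are $O(1+|w|)$; for the last one, use $|\partial_xf|\le e^{-3x^2/8}$ when $|x|>2|w|$. When $x\ge2|w|$, all first and second derivatives of $f_0$ are $O(e^{-x^2/4})$.

If $t_*$ exceeds a large constant, then $|\mathbf F|<ct_*$ implies $\Theta\ge t_*/2\ge2|G|$. If not, $\Psi_{ct_*}(y)\gtrsim1+|y|$. In either case (A.5) applies to $f_0(G,\Theta)$ with $t=ct_*$. With $\mathsf D=G-\Theta$, it yields
$$
\mathbb E\bar\Phi(\Theta)=\mathbb E[\partial_wf_0(G,\Theta)-Gf_0(G,\Theta)]+\mathbb E[G\mathsf D_+]=\mathbb E[G\mathsf D_+]+O(\gamma\Omega). \tag{A.9}
$$

For the last expectation we adapt the monotonicity argument of Shao and Zhang (2019). Let $\mathsf I=I(\mathsf D>0)$, and note that $\mathsf I\lesssim\Psi_{ct_*}(\mathbf F)$. By convexity,
$$
0\le\mathsf I\,\Delta_k\mathsf D-\Delta_k(\mathsf D_+)\le\Delta_k\mathsf I\,\Delta_k\mathsf D.
$$
Let $j$ be such that $G=F_j$. Then (A.3) and exchangeability give
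$$
\Big|2j\,\mathbb E[G\mathsf D_+]-\sum_k\mathbb E[\mathsf I\,\Delta_kG\,\Delta_k\mathsf D]\Big|\le2\sum_k\mathbb E[\mathsf I\,|\Delta_kG|\,\Delta_k\mathsf D]. \tag{A.10}
$$
With $\vartheta'$ evaluated at $H+R_2$,
$$
\Delta_k\mathsf D=\Delta_kG-\vartheta'\Delta_kH+O(|\Delta_kH|^2+|\Delta_kR|).
$$
By (A.1) and (A.4), the sum on the left of (A.10) equals
$$
2\,\mathbb E[\mathsf I(\Gamma_{GG}-\vartheta'\Gamma_{GH})]+O(\gamma\Omega)=2jP(\mathsf D>0)+O(\gamma\Omega).
$$
The right side of (A.10) equals $2\,\mathbb E[\mathsf I(\Lambda_G-\vartheta'\Lambda_H)]+O(\gamma\Omega)$, which is $O(\gamma\Omega)$. Therefore
$$
\mathbb E[G\mathsf D_+]=P(G>\Theta)+O(\gamma\Omega).
$$
Together with (A.7), (A.8) and (A.9), this proves (ii). ∎
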